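# A SHORT PROOF OF THE $L^p$ MODULI OF CONTINUITY FOR LOCAL TIMES OF SYMMETRIC LÉVY PROCESSES

Claude

*Autonomous unpublished manuscript*

Consider a symmetric Lévy process on the line with characteristic exponent $\psi$ and jointly continuous local times $L_t^x$, and put
$$\sigma_0^2(h)=\frac4\pi\int_0^\infty\frac{\sin^2(\lambda h/2)}{\psi(\lambda)}\,d\lambda .$$
Assuming that $\sigma_0^2$ is concave, together with two further conditions, Marcus and Rosen proved that for each $t$
$$\lim_{h\downarrow0}\int_a^b\left|\frac{L_t^{x+h}-L_t^x}{\sigma_0(h)}\right|^pdx=2^{p/2}E|\eta|^p\int_a^b(L_t^x)^{p/2}\,dx$$
almost surely and in $L^m$, where $\eta$ is standard normal.

We give a short proof that covers all $p\ge1$ and needs none of the three conditions. It rests on a bound for a spectral density that follows from the subadditivity of $\sqrt\psi$.

## 1. Introduction

This note concerns a theorem of Marcus and Rosen [9] on the spatial increments of local times. Its content is easiest to see for Brownian motion. Throughout, $\eta$ denotes a standard normal random variable.

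**Theorem 1.1** ([9]). *Fix $p\ge1$ and $t\ge0$. With probability one, Brownian local time satisfies*
$$\lim_{h\downarrow0}\int_a^b\left|\frac{L_t^{x+h}-L_t^x}{\sqrt h}\right|^pdx=2^pE|\eta|^p\int_a^b(L_t^x)^{p/2}\,dx,\qquad-\infty\le a<b\le\infty .$$

Limits of this kind go back to Wschebor [12] for the increments of the Brownian path, and to Azaïs and Wschebor [1] for other processes. Campese, Lengert and Podolskij [3] treat general functions of the increments of Brownian local time, obtaining convergence in probability and a central limit theorem. Their method relies on the semimartingale property of $x\mapsto L_t^x$.

Now let $X$ be any real symmetric Lévy process started at $0$, with $Ee^{i\lambda X(t)}=e^{-t\psi(\lambda)}$ and $\int_1^\infty d\lambda/\psi(\lambda)<\infty$. Let $L_t^x$ be its occupation density. For $\alpha\ge0$ put
$$\sigma_\alpha^2(h)=\frac1\pi\int_{\mathbb R}\frac{1-\cos\lambda h}{\alpha+\psi(\lambda)}\,d\lambda. \tag{1.1}$$

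**Theorem 1.2.** *Suppose that $L$ is jointly continuous, and fix $p\ge1$ and $t\ge0$. With probability one,*
$$\lim_{h\downarrow0}\int_a^b\left|\frac{L_t^{x+h}-L_t^x}{\sigma_0(h)}\right|^pdx=2^{p/2}E|\eta|^p\int_a^b(L_t^x)^{p/2}\,dx \tag{1.2}$$
*for all $-\infty\le a<b\le\infty$.*

Theorem 1.1 is the case $\psi(\lambda)=\lambda^2/2$, where $\sigma_0^2(h)=2|h|$. The main theorem of [9] (Theorem 1.2 there) has the same conclusion under three more hypotheses:

- $\sigma_0^2$ is concave and increasing near $0$;
- $\lambda^\gamma=o(\psi(\lambda))$ at infinity, for some $\gamma>0$;
- $\sigma_0(n^{-1}(\log n)^{-q-1})=o(\sigma_0((\log n)^{-q}))$ for some $q>p$.

As in [9], the null set may depend on $t$. To our knowledge, the removal of these hypotheses is new.

The general plan is that of Marcus and Rosen. One proves the limit for a Gaussian process by concentration, passes to its square, and transfers the result to $L$ by the Eisenbaum Isomorphism Theorem. The three longest parts of their argument are replaced as follows.

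1. In [9] the Gaussian limit is first obtained along $h_n=(\log n)^{-q}$, and a general $h$ is then expanded as an infinite sum of terms of this sequence. We bound the measure of the set of bad $h$, and compare $h$ with one or two good values.
2. In [9] concavity is assumed for $\sigma_0^2$, while the isomorphism involves $\sigma_1^2$, so three Gaussian processes have to be compared. Lemma 2.1 applies directly to the process in the isomorphism.
3. In [9] the passage from almost every $t$ to every $t$ goes through moment formulas and convergence in $L^m$. We write $t$ as a sum of two good times.

We also do without Gaussian moduli of continuity, small ball probabilities, and the theorem that continuity of $L$ implies continuity of the Gaussian process.

Some of the devices are classical. Writing a number as a sum or difference of two points of a large set is Steinhaus's argument [11]. Integrating an exponential bound over the parameter is in the spirit of Garsia, Rodemich and Rumsey [5]. The estimate (2.7) is due to Getoor and Kesten [6] (see also Millar and Tran [10]), and we include its short proof.

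Theorem 1.2 is proved in Sections 2–4. Beyond standard facts, we quote only Gaussian concentration (2.3) and the isomorphism theorem (4.1). Section 5 is a supplement that recovers convergence in $L^m$.

## 2. $L^p$ moduli of continuity of the associated Gaussian processes

Write $\Delta^hf(x)=f(x+h)-f(x)$. The norm of $L^p(I)$ is $\|\cdot\|_{p,I}$, that of $L^m(P)$ is $\|\cdot\|_m$, and $|A|$ is the Lebesgue measure of $A$. For a bounded interval $I$ let $I'=I+[-1,1]$. Constants $C$ may change from line to line.

By the Lévy–Khintchine formula, $\sqrt\psi$ is even and subadditive, $\psi(\lambda)\le C(1+\lambda^2)$, and $\lambda^2/\psi(\lambda)$ is bounded for $0<|\lambda|\le1$. (A zero of $\psi$ other than $0$ would make $\psi$ periodic, contrary to the integrability of $1/\psi$.)

For $\alpha>0$ let $\tau_\alpha$ be an independent exponential time of rate $\alpha$, and let
$$u^\alpha(x)=EL^x_{\tau_\alpha}=\frac1{2\pi}\int_{\mathbb R}\frac{e^{i\lambda x}}{\alpha+\psi(\lambda)}\,d\lambda .$$
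Then $\alpha u^\alpha$ is the density of $X(\tau_\alpha)$, we have $\sigma_\alpha^2(h)=2(u^\alpha(0)-u^\alpha(h))$, and $u^\alpha(0)$ decreases continuously to $0$ as $\alpha\to\infty$. It is standard that $L^0_{\tau_\alpha}$ is exponentially distributed and that $X$ hits $x$ before $\tau_\alpha$ with probability $u^\alpha(x)/u^\alpha(0)$; see [2], Chapters II and V. One way to hit $x+y$ is to hit $x$ first, so the strong Markov property gives
$$u^\alpha(x+y)\,u^\alpha(0)\ge u^\alpha(x)\,u^\alpha(y). \tag{2.1}$$

In this section and the next, $X$ is as in Theorem 1.2, $\alpha>0$ is fixed, and $\sigma=\sigma_\alpha$. Let $G$ be a jointly measurable, mean zero Gaussian process with covariance $u^\alpha(x-y)$. By Fubini's theorem its paths lie in $L^q_{\rm loc}$ for all $q<\infty$, almost surely.

Since $\sigma(h)=\|\Delta^hG(0)\|_2$, the function $\sigma$ is even and subadditive. It is continuous, positive off the origin, and has a positive limit at infinity. Hence $\sigma(h)\to0$ if and only if $h\to0$. For $h\ne0$ set
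$$Y_h=\Delta^hG/\sigma(h).$$

**Theorem 2.1.** *Let $p\ge1$. Almost surely, for every bounded interval $I$,*
$$\lim_{h\to0}\int_I|Y_h(x)|^p\,dx=|I|\,E|\eta|^p. \tag{2.2}$$

We use Gaussian concentration in the elementary form due to Maurey and Pisier. Let $W$ be a mean zero Gaussian vector in a separable Hilbert space, with $E\langle W,g\rangle^2\le v\|g\|^2$ for all $g$. If $\Phi$ is $\ell$-Lipschitz, then
$$P(|\Phi(W)-E\Phi(W)|>\epsilon)\le2\exp\left(-\frac{2\epsilon^2}{\pi^2\ell^2v}\right). \tag{2.3}$$
See [7], Section 1.1, for finite dimensions. The general case follows by projection.

The proof of Theorem 2.1 needs three lemmas. The stationary process $Y_h$ has covariance
$$\rho_h(x)=\frac1{2\pi}\int e^{i\lambda x}f_h(\lambda)\,d\lambda,\qquad f_h(\lambda)=\frac{|e^{i\lambda h}-1|^2}{\sigma^2(h)(\alpha+\psi(\lambda))},$$
and $\rho_h(0)=1$. The first lemma takes the place of concavity.

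**Lemma 2.1.** *There is a constant $C$ such that $f_h(\lambda)\le C\sigma^2(h)$ for all $\lambda$ and all $h\neq0$. Consequently, for $g\in L^2(I)$,*
$$E\Big(\int_IgY_h\Big)^2\le C\sigma^2(h)\|g\|_{2,I}^2,\qquad\int_{\mathbb R}\rho_h^2\le C\sigma^2(h). \tag{2.4}$$

**Proof.** Let $\theta\in[0,\pi]$ be the distance from $\lambda h$ to $2\pi\mathbb Z$. We may assume $\theta>0$. Put $k=\lfloor\pi/\theta\rfloor$. Then $\pi/2<k\theta\le\pi$, so
$$\cos k\lambda h\le0,\qquad|e^{i\lambda h}-1|\le\pi/k .$$
Let $M=k\sqrt{\alpha+\psi(\lambda)}$. By the subadditivity of $\sqrt\psi$,
$$\alpha+\psi(k\lambda+\mu)\le\alpha+2k^2\psi(\lambda)+2\psi(\mu)\le C(M^2+\mu^2).$$
Shifting the variable in (1.1) by $k\lambda$, we get
$$\sigma^2(h)\ge\frac1{C\pi}\int\frac{1-\cos((k\lambda+\mu)h)}{M^2+\mu^2}\,d\mu=\frac{1-e^{-M|h|}\cos k\lambda h}{CM}\ge\frac1{CM}.$$
Thus $\sigma^2(h)f_h(\lambda)\le\pi^2/M^2\le C\sigma^4(h)$. Both bounds in (2.4) follow from Plancherel's theorem, the second because $\int f_h=2\pi$. $\square$

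For small $r>0$ define $\beta=\beta(r)\ge\alpha$ by $u^\beta(0)=r^2$, and let $k_r=\beta u^\beta$. This probability density lets us choose a shift $y$ with $\sigma(y)$ at most of order $r$.

**Lemma 2.2.** *For small $r$ the following hold.*

(i) *$\int\sigma^2k_r\le2r^2$. Hence $\{\sigma>2r\}$ has $k_r$-mass at most $1/2$.*

(ii) *If $\sigma(h)\le r$, then $k_r(y+h)\le2k_r(y)$ for all $y$.*

*Moreover, for each $c>0$,*
$$|\{\sigma\le r\}|\ge e^{-c/r^2}\qquad\text{for all sufficiently small }r. \tag{2.5}$$

**Proof.** The Fourier transform of $k_r$ is $\beta/(\beta+\psi)$, so
$$\int\sigma^2k_r=\frac1\pi\int\frac{\psi}{(\beta+\psi)(\alpha+\psi)}\le2u^\beta(0)=2r^2.$$
This proves (i). If $\sigma(h)\le r$, then $\sigma_\beta^2(h)\le\sigma^2(h)\le u^\beta(0)$, which means that $u^\beta(-h)\ge u^\beta(0)/2$. Now (ii) follows from (2.1), applied to the points $y+h$ and $-h$.

For small $r$ we have $k_r\le\beta r^2\le\beta/2$, so (i) gives
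$$|\{\sigma\le2r\}|\ge1/\beta=\exp\big(-r^{-2}\,u^\beta(0)\log\beta\big). \tag{2.6}$$
It remains to show that
$$\lim_{\beta\to\infty}u^\beta(0)\log\beta=0. \tag{2.7}$$

Let $S_1<S_2<\cdots$ be the points of an independent Poisson process of rate $\beta$, let $S_0=0$, and let $n=\lceil\sqrt\beta\rceil$. For $1\le j\le n$, let $\xi_j$ be the local time gained at the point $X(S_{j-1})$ during $[S_{j-1},S_j]$. The $\xi_j$ are independent exponential variables with mean $u^\beta(0)$. Therefore
$$P\Big(\max_j\xi_j>u^\beta(0)\log n\Big)=1-(1-1/n)^n\ge1-1/e .$$
On the other hand, $\max_j\xi_j\le\sup_xL^x_{S_n}$. This tends to $0$ in probability, because $ES_n\to0$, $L$ is jointly continuous, and $X$ is bounded on $[0,1]$. So (2.7) holds. $\square$

**Lemma 2.3.** *For each $q\ge1$ and each bounded interval $I$ there is a constant $K$ such that $\limsup_{h\to0}\|Y_h\|_{q,I}<K$ almost surely.*

**Proof.** We may take $q$ to be an even integer. If $\xi,\zeta$ are jointly normal standard variables with correlation $\rho$, then $\operatorname{Cov}(\xi^q,\zeta^q)$ is an even polynomial in $\rho$ that vanishes at $0$, so it is at most $C\rho^2$. By (2.4), $\operatorname{Var}\int_{I'}Y_y^q\le C\sigma^2(y)$. Put $K_0^q=|I'|E\eta^q+1$ and
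$$A=\{y:\|\Delta^yG\|_{q,I'}>K_0\sigma(y)\}.$$
Chebyshev's inequality gives $P(y\in A)\le C\sigma^2(y)$, so $E\int_Ak_r\le Cr^2$ by Lemma 2.2(i). Summing over $r=2^{-n}$ shows that, almost surely, $\int_Ak_r<1/6$ for all small $r$ of this form.

Given a small $h\ne0$, choose $r=2^{-n}$ with $r/2<\sigma(h)\le r$. By Lemma 2.2, the sets $A$, $A+h$ and $\{\sigma>2r\}$ have total $k_r$-mass less than $\frac16+\frac13+\frac12=1$. Take $y$ outside all three. Since $\Delta^hG(x)=\Delta^yG(x)-\Delta^{y-h}G(x+h)$,
$$\|\Delta^hG\|_{q,I}\le K_0\big(\sigma(y)+\sigma(y-h)\big)\le5K_0r\le10K_0\sigma(h).\qquad\square$$

**Proof of Theorem 2.1.** By monotonicity in $I$, it suffices to treat each interval with rational endpoints separately. Fix $I$ and an integer $N\ge1$. Let $\varphi(y)=(|y|\wedge N)^p$ and
$$F(h)=\int_I\varphi(Y_h(x))\,dx-|I|\,E\varphi(\eta).$$
It is enough to prove that $F(h)\to0$ almost surely. Indeed, $0\le|y|^p-\varphi(y)\le|y|^{2p}/N^p$, so (2.2) then follows from Lemma 2.3 with $q=2p$, on letting $N\to\infty$.

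Fix $0<\epsilon<1$ and let $B=\{h:0<|h|\le1,\ |F(h)|>\epsilon\}$. The map $g\mapsto\int_I\varphi(g)$ is Lipschitz on $L^2(I)$, say with constant $\ell$. By (2.3) and (2.4) there is a $c>0$ with $P(h\in B)\le2e^{-c/\sigma^2(h)}$. Hence
$$Z=\int_Be^{c/\sigma^2(h)}\,dh$$
has mean at most $4$ and is finite almost surely. By (2.5), for all small $r$,
$$|B\cap\{\sigma\le2r\}|\le Ze^{-c/(4r^2)}<|\{\sigma\le\epsilon r\}|. \tag{2.8}$$

Let $h\neq0$ be small and take $r=\sigma(h)$. The set $h+\{\sigma\le\epsilon r\}$ lies in $\{0<\sigma\le2r\}\subset[-1,1]$, and by (2.8) it is not contained in $B$. So there is an $h'\ne0$ with
$$|F(h')|\le\epsilon,\qquad|\sigma(h)-\sigma(h')|\le\sigma(h-h')\le\epsilon\sigma(h).$$
Now
$$\sigma(h)\big(Y_h(x)-Y_{h'}(x)\big)=\Delta^{h-h'}G(x+h')+\big(\sigma(h')-\sigma(h)\big)Y_{h'}(x).$$
Both $h'$ and $h-h'$ tend to $0$ with $h$. Lemma 2.3, with $q=2$ and the interval $I'$, therefore gives $\|Y_h-Y_{h'}\|_{2,I}\le2K\epsilon$ for small $h$. Thus $\limsup_{h\to0}|F(h)|\le(1+2K\ell)\epsilon$ almost surely. Let $\epsilon\to0$ along a sequence. $\square$

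## 3. $L^p$ moduli of continuity of the squared processes

Fix $p\ge1$. For nonnegative $f\in L^p_{\rm loc}$ put
$$J_h(f,I)=\frac{\|\Delta^hf\|_{p,I}}{\sigma_0(h)},\qquad\kappa(f,I)=\sqrt2\,\|\eta\|_p\,\|\sqrt f\|_{p,I}.$$
Call $f$ *regular* if $J_h(f,I)\to\kappa(f,I)$ as $h\downarrow0$, for every bounded interval $I$. For finite $a$ and $b$, (1.2) says that the function $L_t:x\mapsto L_t^x$ is regular.

Translates of regular functions are regular. It suffices to check the definition for intervals with rational endpoints, by monotonicity, and along rational $h$, by the continuity of translation in $L^p$. In particular, the regular functions form a Borel subset of $L^p_{\rm loc}$.

**Lemma 3.1.** *For each real $s$, the function $Q=(G+s)^2/2$ is almost surely regular.*

**Proof.** First, $\sigma_0(h)/\sigma(h)\to1$. To see this, note that
$$\frac{\sigma_0^2(h)}{\sigma^2(h)}-1=\frac\alpha{2\pi}\int\frac{f_h(\lambda)}{\psi(\lambda)}\,d\lambda .$$
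The range $|\lambda|>1$ contributes $O(\sigma^2(h))$ by Lemma 2.1. The range $|\lambda|\le1$ contributes $O(h^2/\sigma^2(h))=O(f_h(1))$, which is also $O(\sigma^2(h))$.

Next,
$$\Delta^hQ/\sigma(h)=(G+s)Y_h+\tfrac12\sigma(h)Y_h^2.$$
By Lemma 2.3, almost surely $Y_h$ stays bounded in $L^{2p}(I)$ as $h\to0$, for every $I$. So the last term tends to $0$ in $L^p(I)$. The same bound, Theorem 2.1 and the density of step functions show that $|Y_h|^p\to E|\eta|^p$ weakly in $L^2(I)$. Testing against $|G+s|^p$ gives
$$\|(G+s)Y_h\|_{p,I}\to\|\eta\|_p\|G+s\|_{p,I}=\kappa(Q,I).\qquad\square$$

## 4. Almost sure $L^p$ moduli of continuity of the local times

Take $G$ independent of $X$ and $\tau_\alpha$, and set $s=u^\alpha(0)^{1/2}$ in the definition of $Q$. The Eisenbaum Isomorphism Theorem ([4]; [8], Theorem 8.1.1), applied to $X$ killed at $\tau_\alpha$, states that
$$E\,\Phi(L_{\tau_\alpha}+Q)=E\Big[\Big(1+\frac{G(0)}s\Big)\Phi(Q)\Big] \tag{4.1}$$
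for every bounded measurable function $\Phi$ of finitely many coordinates.

By Fubini's theorem, (4.1) also holds for finite products of functionals $f\mapsto\int_I\varphi(f(x))\,dx$ with $\varphi$ bounded and continuous. These generate the Borel $\sigma$-field of $L^p_{\rm loc}$. By the monotone class theorem, (4.1) holds for every bounded Borel function $\Phi$ on that space.

Put $H_h(f,I)=J_h(f,I)-\kappa(f,I)$. For $f,g\ge0$, the triangle inequality and $0\le\sqrt{f+g}-\sqrt f\le\sqrt g$ give
$$|H_h(f+g,I)-H_h(f,I)|\le J_h(g,I)+\kappa(g,I). \tag{4.2}$$
When $g$ is regular, the right-hand side tends to $2\kappa(g,I)$. We use this once to remove $Q$ and once to fix the time.

**Proof of Theorem 1.2.** Call $t$ *good* if $L_t$ is almost surely regular.

*Almost every $t$ is good.* Apply (4.1) to the indicator of the functions that are not regular. By Lemma 3.1, $L_{\tau_\alpha}+Q$ is almost surely regular. Since $\tau_\alpha$ is independent of $(X,G)$ and has a positive density, the same is true of $L_t+Q$ for almost every $t$. For such $t$, (4.2) gives
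$$\limsup_{h\downarrow0}|H_h(L_t,I)|\le2\kappa(Q,I)\qquad\text{a.s.}$$
The left-hand side does not involve $G$. Integrating over $G$, we see that it is almost surely at most
$$2E\kappa(Q,I)\le2\|\eta\|_p\|\eta+1\|_p\,|I|^{1/p}\,u^\alpha(0)^{1/2}.$$
Let $\alpha\to\infty$ through the integers, and let $I$ run through the intervals with rational endpoints. This proves the claim.

*Every $t$ is good.* This is trivial for $t=0$. For $t>0$, almost every $t'\in(0,t)$ has the property that both $t'$ and $t-t'$ are good. Choose such times $t_n\uparrow t$, and put $g_n=L_t-L_{t_n}$.

The function $g_n$ is the translate by $X(t_n)$ of the local time, at time $t-t_n$, of the process $X(t_n+\cdot)-X(t_n)$, which has the law of $X$. So almost surely $L_{t_n}$ and $g_n$ are regular for all $n$. By (4.2),
$$\limsup_{h\downarrow0}|H_h(L_t,I)|\le2\kappa(g_n,I)$$
for all $n$ and $I$. The right-hand side tends to $0$ by the continuity of $L$, so $t$ is good.

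This proves (1.2) for all finite $a$ and $b$. Infinite endpoints follow because $L_t$ has compact support. $\square$

**Remark 4.1.** The decomposition $L_t=L_{t_n}+g_n$ also appears at the end of [9], where $g_n$ is handled through convergence in $L^1$. Requiring $t-t_n$ to be good as well controls the upper limit for $g_n$ path by path, so no moments of $L$ are needed.

## 5. Convergence of the moduli in $L^m$

The next result contains Theorem 5.1 of [9]. As there, we deduce it from the almost sure limit by uniform integrability and equicontinuity in $t$.

**Theorem 5.1.** *Suppose that $L$ is jointly continuous. For all $p,m\ge1$, $T<\infty$ and $-\infty\le a<b\le\infty$, the limit (1.2) holds in $L^m$, uniformly in $t\in[0,T]$.*

The moment bound that we need also comes from (4.1).

**Lemma 5.1.** *For $0<t\le T$ and $0<h\le1$,*
$$\|J_h(L_t,\mathbb R)\|_m+\|\kappa(L_t,\mathbb R)\|_m\le C\,u^{1/t}(0)^{1/2},$$
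*where $C$ does not depend on $t$ or $h$.*

**Proof.** By Theorem 1.2 and Fatou's lemma, it suffices to bound the first term. We may assume $m\ge p$. Take $\alpha=1/t$, so that $s=u^{1/t}(0)^{1/2}$.

We have $\Delta^hQ(x)=\Delta^hG(x)\,\big(s+\frac12G(x)+\frac12G(x+h)\big)$. Hence $\|\Delta^hQ(x)\|_q\le C_q\,s\,\sigma_0(h)$ for every $q\ge1$. Since $\|1+G(0)/s\|_2=\sqrt2$, (4.1) and the Cauchy–Schwarz inequality give a bound of the same form for $\Delta^h(L_{\tau_\alpha}+Q)(x)$, and therefore for $\Delta^hL_{\tau_\alpha}(x)$.

Let $t'\le t$. The event $\{\tau_\alpha>t'\}$ is independent of $X$ and has probability at least $1/e$. Given this event and the path up to time $t'$, the mean of $\Delta^hL_{\tau_\alpha}(x)$ is
$$\Delta^hL_{t'}(x)+\Delta^hu^\alpha(x-X(t')).$$
Also $|\Delta^hu^\alpha(y)|=|E\,G(0)\Delta^hG(y)|\le s\,\sigma_0(h)$. By Jensen's inequality,
$$\|\Delta^hL_{t'}(x)\|_q\le C_q\,s\,\sigma_0(h),\qquad x\in\mathbb R,\ t'\le t. \tag{5.1}$$

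For $j\in\mathbb Z$ let $Z_j=J_h(L_t,[j,j+1])$, and let $T_j$ be the entrance time of $X$ into $(j-1,j+3)$. No local time accumulates on $[j,j+2]$ before $T_j$, so $Z_j=0$ unless $T_j<t$. The strong Markov property at $T_j$, Jensen's inequality and (5.1) give
$$EZ_j^{2m}\le(Cs)^{2m}P(T_j<t).$$
Let $N=\#\{j:T_j<T\}$. Then $J_h(L_t,\mathbb R)\le N\big(\sum_jZ_j^{2m}\big)^{1/(2m)}$, so
$$\|J_h(L_t,\mathbb R)\|_m\le Cs\,\|N\|_{2m}(EN)^{1/(2m)}.$$
Finally, $N\le6(1+R)$, where $R$ counts the successive times in $[0,T]$ at which $X$ is first at distance at least $1$ from its position at the previous such time. This is a renewal count with positive interarrival times, so it has moments of all orders. $\square$

**Proof of Theorem 5.1.** Let $I=(a,b)$. For each $t$, Theorem 1.2 gives $H_h(L_t,I)\to0$ almost surely. By Lemma 5.1 the convergence also holds in every $L^m$.

For $0\le t'<t\le T$, the function $L_t-L_{t'}$ is a translate of a copy of $L_{t-t'}$. So (4.2) and Lemma 5.1 give
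$$\|H_h(L_t,I)-H_h(L_{t'},I)\|_m\le C\,u^{1/(t-t')}(0)^{1/2},\qquad0<h\le1.$$
The right-hand side tends to $0$ with $t-t'$. The convergence is therefore uniform on $[0,T]$.

The two sides of (1.2) are $J_h^p$ and $\kappa^p$, and $|J_h^p-\kappa^p|\le p\,|H_h|\,(J_h+\kappa)^{p-1}$. The Cauchy–Schwarz inequality and Lemma 5.1 complete the proof. $\square$
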